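\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf Rigid graphs and discriminantal arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniform hypergraphs in which any set of edges covering $j$ vertices has at most $aj-b$ members, and the matroid that they define on the complete hypergraph with $n$ vertices.
The logarithm of its Tutte polynomial is shown to obey a degree bound, so that the polynomial is fixed by two equations analogous to the string and dilaton equations of irreducible metric maps.
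This solves two enumeration problems.
First, we obtain explicit recursions for the numbers of labeled Laman graphs, rigid graphs and globally rigid graphs in the plane, which can be evaluated in polynomial time.
Unlabeled Laman graphs and rigid graphs are counted in time $e^{O(\sqrt n)}$.
Second, we determine the Betti numbers and the number of chambers of the very generic discriminantal arrangement $\mathcal B(n,k)$ of Manin and Schechtman, for all $n$ and $k$.
\end{abstract}

\section{Introduction}

In how many ways can $n$ generic points in the plane be joined by bars so that the result is rigid?
For points on a line rigidity means connectivity, and the answer is classical.
In the plane the minimally rigid graphs, or \emph{Laman graphs}, have been understood since the work of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}.
They are the graphs with $2n-3$ edges in which no $j\geq2$ vertices span more than $2j-3$ edges.
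As far as we know, this description has not led to an enumeration formula.
The available values come from generating the graphs one at a time, which for isomorphism classes has been done up to $n=15$ \cite{Capco,OEIS}.

A second problem has a similar history.
Prescribe generic normal directions for $n$ affine hyperplanes in $\R^k$, and ask how many combinatorially different simple arrangements they can form.
For $k=1$ there are $n!$.
In general this is the number of chambers of the \emph{discriminantal arrangement}, introduced by Manin and Schechtman \cite{MS} as a higher analogue of the braid arrangement (see also \cite{Crapo,Falk}).
Its intersection lattice for very generic directions was conjectured by Bayer and Brandt \cite{BB} and established by Athanasiadis \cite{Ath}.
Computing its Betti numbers, and with them its number of chambers, has remained difficult for $k\geq2$.
The closest results we know are those of Koizumi, Numata and Takemura \cite{KNT,NT}, who compute them for small rank $n-k$ by sorting the elements of the lattice according to their type.

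Both problems involve an inequality imposed on all substructures at once.
Our approach has a parallel in Budd's work \cite{Budd} on another constraint of this kind, the absence of short contractible cycles in a metric map.
In genus $0$ and $1$ he identifies the volumes of such maps with Weil--Petersson volumes, using a uniqueness argument of Do and Norbury \cite{DN} in place of a bijection.
The volume is a symmetric polynomial of degree at most $n$ in $n$ variables, one for each face, so at most one monomial involves every face.
The string equation, which removes a face, determines all other monomials.
The dilaton equation supplies the last one.

Our argument has a similar structure, with vertices in the role of faces.
The generating polynomial of graphs obeying Laman's inequalities has no useful degree bound, since $m$ edges may cover $2m$ vertices.
Its logarithm does have one, because only connected sets of the rigidity matroid contribute to it, and these are rigid.
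Hence no term of low order involves all $n$ vertices, and removing vertices determines every coefficient of the Tutte polynomial but the highest.
For the cycle matroid of a graph, such logarithmic expansions go back to Whitney \cite{Whitney}, Tutte \cite{Tutte} and Biggs \cite{Biggs}.
The point of this paper is that for every matroid defined by a count, the expansion is accurate to exactly the order needed to close a recursion.

\subsection{Definition of the rank polynomials}

Fix integers $h\geq2$, $a\geq1$ and $0\leq b<ah$.
A \emph{hypergraph} consists of a finite vertex set $V$ and a set $E$ of $h$-element subsets of $V$, the \emph{edges}.
We write $V(F)$ for the set of vertices covered by $F\subseteq E$, and $F[X]$ for the set of edges of $F$ contained in $X\subseteq V$.
The set $F$ is \emph{sparse} if
\[
 |F'|\leq a|V(F')|-b\qquad\text{for all nonempty }F'\subseteq F .
\]
The sparse sets are the independent sets of a matroid without loops, the \emph{count matroid} \cite{Whiteley,ST}.
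Its rank $r(F)$ is the largest size of a sparse subset of $F$.
A nonempty set $A\subseteq E$ is \emph{connected} if it has no partition into nonempty sets $A_1,A_2$ with $r(A)=r(A_1)+r(A_2)$.
Throughout, this word refers to the matroid, while ``$2$-connected'' and ``$3$-connected'' refer to vertex connectivity.

The \emph{rank polynomial} of the hypergraph is
\begin{equation}\label{eq:Z}
 Z(t,v)=\sum_{F\subseteq E}t^{r(F)}v^{|F|}.
\end{equation}
It is the Tutte polynomial of the count matroid up to a change of variables.
We write $Z_n$ for the rank polynomial of the complete hypergraph on $[n]=\{1,\ldots,n\}$, so that $Z_n=1$ for $n<h$ and $Z_h=1+tv$.
We also put
\[
 \rho_n=an-b,\qquad C_n(v)=\sum_{A\text{ connected},\ V(A)=[n]}v^{|A|}.
\]
Inverses and logarithms are taken in the ring $\mathbb Q[v][\![t]\!]$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For $n>h$ the polynomial $Z_n$ has degree at most $\rho_n$ in $t$ and satisfies
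\begin{align}
 Z_n(t,v)&=\prod_{j=h}^{n-1}Z_j(t,v)^{(-1)^{n-1-j}\binom nj}+C_n(v)\,t^{\rho_n}+O(t^{\rho_n+1}),\label{eq:string}\\
 Z_n(1,v)&=(1+v)^{\binom nh}.\label{eq:dilaton}
\end{align}
These equations determine $Z_n$ and $C_n$ recursively, in time polynomial in $n$ for fixed $h,a,b$.
Moreover, the coefficient of $t^m$ in $\log Z_n$ is a polynomial in $n$ of degree at most $\max\{h,(m+b)/a\}$.
\end{theorem}

\noindent
We prove this in Section~\ref{sec:main}.
Equation \eqref{eq:string} plays the part of the string equation and gives all coefficients below $t^{\rho_n}$.
Equation \eqref{eq:dilaton} plays the part of the dilaton equation and gives the remaining one.

Now let $(h,a,b)=(2,2,3)$.
By \cite{PG,Laman} the count matroid is then the generic rigidity matroid of the plane, and a graph on $n\geq2$ vertices is rigid if and only if its rank is $2n-3$.
A graph is \emph{globally rigid} if its generic realizations are determined up to isometry by their edge lengths.
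Let $L_n(y)=\sum_Fy^{|F|}$, summed over the sparse graphs on $[n]$.
Let $\Gamma(x,v)=\sum_{n\geq4}\Gamma_n(v)x^n/n!$, where $\Gamma_n$ counts the globally rigid graphs on $[n]$ by their number of edges.

\begin{theorem}[Rigid graphs in the plane]\label{thm:rigid}
Let $(h,a,b)=(2,2,3)$.
\begin{enumerate}
\item[(i)] We have $L_2=1+y$, and for $n\geq3$ the polynomial $L_n$ is the Taylor polynomial of degree $2n-3$ of
\begin{equation}\label{eq:laman}
 \prod_{j=2}^{n-1}L_j(y)^{(-1)^{n-1-j}\binom nj}.
\end{equation}
Its coefficient of $y^{2n-3}$ is the number of Laman graphs on $[n]$.
\item[(ii)] The number of rigid graphs on $[n]$ with $m$ edges is $[t^{2n-3}v^m]Z_n$.
\item[(iii)] With $U(x,v)=\sum_{n\geq2}2C_n'(v)x^{n-2}/n!$, the series $\Gamma$ is determined by $\Gamma(x,0)=0$ and
\begin{equation}\label{eq:global}
 \frac{2}{x^2}\,(\partial_v\Gamma)\big(x,(1+v)U-1\big)=\log U .
\end{equation}
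\end{enumerate}
All these numbers can be computed in time polynomial in $n$.
\end{theorem}

\noindent
The proof is given in Section~\ref{sec:rigid}.
As an example, $L_3=(1+y)^3$ and $L_4=(1+y)^6-y^6$.
For $n=5$ the product \eqref{eq:laman} is therefore $(1+y)^{10}-5y^6(1+y)^4+O(y^{12})$, which gives $120-20=100$ Laman graphs.
Table~\ref{tab:rigid} lists more values.

\begin{table}[t]
\centering
\begin{tabular}{@{}lrrrr@{}}\toprule
$n$ & 4 & 5 & 6 & 7\\ \midrule
Laman graphs & 6 & 100 & 3355 & 190491\\
rigid graphs & 7 & 156 & 7963 & 795477\\
connected sets, $C_n(1)$ & 1 & 26 & 1788 & 228456\\
globally rigid graphs & 1 & 26 & 1698 & 219216\\ \bottomrule
\end{tabular}
\caption{Labeled graphs counted by Theorem~\ref{thm:rigid}, computed by hand. As a check, $1698$ is the number $1768$ of $3$-connected graphs on six labeled vertices minus the $70$ copies of the prism and of $K_{3,3}$.\label{tab:rigid}}
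\end{table}

To count isomorphism classes we return to general $h,a,b$.
For a permutation $\sigma$ of a finite set, let $Z_\sigma(t,v)$ be the sum \eqref{eq:Z} restricted to the $\sigma$-invariant edge sets of the complete hypergraph on that set.
With $\mu$ the M\"obius function, define
\begin{equation}\label{eq:Lambda}
 \Lambda_\sigma(t,v)=\sum_{d\geq1}\frac{\mu(d)}{d}\log Z_{\sigma^d}(t^d,v^d).
\end{equation}
This is a plethystic logarithm, familiar from the enumeration of unlabeled connected graphs \cite{HP}.

\begin{theorem}[Unlabeled enumeration]\label{thm:unlabeled}
Let $\sigma$ be a permutation of $[n]$ with $n>h$. Then
\begin{equation}\label{eq:equivariant}
 \sum_{X}(-1)^{\kappa(X)}\Lambda_{\sigma|_X}=O(t^{\rho_n}),\qquad Z_\sigma(1,v)=\prod_O\big(1+v^{|O|}\big).
\end{equation}
Here $X$ runs over the unions of cycles of $\sigma$, $\kappa(X)$ is the number of cycles outside $X$, and $O$ runs over the orbits of $\sigma$ on edges.
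These equations determine all $Z_\sigma$.
For fixed $h,a,b$ they give the number of unlabeled hypergraphs with $n$ vertices, of any given rank and number of edges, in time $e^{O(\sqrt n)}$.
This applies in particular to Laman graphs and to rigid graphs.
\end{theorem}

\noindent
The proof occupies Section~\ref{sec:unlabeled}.
The running time is of the same form as that of P\'olya's formula for all unlabeled graphs, for which no polynomial algorithm is known \cite{Pak}.
We add three remarks.\\[1mm]
\textbf{Other counts.} For $(h,a,b)=(2,a,a)$ the sparse graphs are the unions of $a$ forests, by the theorem of Nash-Williams.
For $(h,1,0)$ the sparse hypergraphs are those whose edges have distinct representatives, by Hall's theorem.
Theorems~\ref{thm:main} and~\ref{thm:unlabeled} enumerate both families.\\[1mm]
\textbf{Higher dimensions.} The method does not cover bar frameworks in $\R^3$, where a connected set need not be rigid.\\[1mm]
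\textbf{Incomplete hypergraphs.} Symmetry is needed only for the running time.
The following statement, proved in the appendix, extends the algorithm of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK} for the Tutte polynomial of a graph to all count matroids.

\begin{proposition}\label{prop:host}
For fixed $h,a,b$, the rank polynomial of any hypergraph with $n$ vertices can be computed in time $2^nn^{O(1)}$.
\end{proposition}

\subsection{Interpretation via hyperplane arrangements}

Let $n>k\geq1$, and let $\nu_1,\ldots,\nu_n\in\R^k$ be vectors of which any $k$ are independent.
A point $c\in\R^n$ describes $n$ affine hyperplanes $\{x:\nu_i\cdot x=c_i\}$.
For $S\subseteq[n]$ with $|S|=k+1$, the points $c$ for which the hyperplanes indexed by $S$ meet form a hyperplane $D_S\subset\R^n$.
The $D_S$ make up the discriminantal arrangement $\mathcal B(n,k)$.
Its intersection lattice depends on the vectors \cite{Falk}, but is constant on a nonempty Zariski open set of \emph{very generic} choices.
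For such a choice, let $\pi_{n,k}(z)$ be the Poincar\'e polynomial of the complement of the complexified arrangement.

\begin{theorem}[Betti numbers of discriminantal arrangements]\label{thm:disc}
We have $\pi_{k+1,k}=1+z$.
For $n\geq k+2$, the quotient $\pi_{n,k}(z)/(1+z)$ is the Taylor polynomial of degree $n-k-1$ of
\begin{equation}\label{eq:disc}
 \frac1{1+z}\prod_{j=k+1}^{n-1}\pi_{j,k}(z)^{(-1)^{n-1-j}\binom nj}.
\end{equation}
In particular, all Betti numbers and the number $\pi_{n,k}(1)$ of chambers can be computed in time polynomial in $n$, uniformly in $k$.
\end{theorem}

\noindent
See Section~\ref{sec:disc} for the proof and Table~\ref{tab:disc} for examples.
By Gale duality \cite{Falk,NT} the theorem also describes the arrangement of all hyperplanes spanned by $n$ very generic points in projective space of dimension $n-k-1$.
It says nothing about special choices of the vectors $\nu_i$.

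\begin{table}[t]
\centering
\begin{tabular}{@{}cclr@{}}\toprule
$k$ & $n$ & $\pi_{n,k}(z)/(1+z)$ & chambers\\ \midrule
2 & 4 & $1+3z$ & 8\\
  & 5 & $1+9z+21z^2$ & 62\\
  & 6 & $1+19z+126z^2+300z^3$ & 892\\
  & 7 & $1+34z+456z^2+2925z^3+7890z^4$ & 22612\\
  & 8 & $1+55z+1275z^2+15861z^3+109110z^4+349650z^5$ & 951904\\ \midrule
3 & 5 & $1+4z$ & 10\\
  & 6 & $1+14z+55z^2$ & 140\\
  & 7 & $1+34z+435z^2+2260z^3$ & 5460\\
  & 8 & $1+69z+2010z^2+30890z^3+233065z^4$ & 532070\\ \bottomrule
\end{tabular}
\caption{The first polynomials produced by Theorem~\ref{thm:disc}, computed by hand.\label{tab:disc}}
\end{table}

\section{From connected sets to rank polynomials}\label{sec:main}

In this section $(V,E)$ is an arbitrary hypergraph.
We use two standard facts about matroids \cite[Chapter 4]{Oxley}.
Every nonempty set $A$ is partitioned into its maximal connected subsets, called \emph{components}, and the rank of a subset of $A$ is the sum of the ranks of its intersections with them.
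Two distinct elements lie in the same component if and only if some circuit in $A$ contains both.

\subsection{Expansion of the logarithm}

Introduce a variable $v_e$ for each edge, write $\bv^F=\prod_{e\in F}v_e$, and let
\[
 \mathcal Z=\sum_{F\subseteq E}t^{r(F)}\bv^F .
\]
For nonempty $A\subseteq E$, let $c_A$ be the sum of those terms of $\log\mathcal Z$ whose variables are exactly the $v_e$ with $e\in A$.
Expanding the logarithm gives
\begin{equation}\label{eq:cA}
 c_A=\sum_{s\geq1}\frac{(-1)^{s-1}}{s}\sum_{\substack{F_1,\ldots,F_s\neq\emptyset\\F_1\cup\cdots\cup F_s=A}}t^{r(F_1)+\cdots+r(F_s)}\,\bv^{F_1}\cdots\bv^{F_s}.
\end{equation}
Since there are no loops, each power of $t$ receives finitely many contributions.
Note that $c_A$ depends only on the restriction of the matroid to $A$.

\begin{lemma}\label{lem:log}
If $A$ is not connected then $c_A=0$.
If $A$ is connected then $c_A=t^{r(A)}\bv^A+O(t^{r(A)+1})$.
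\end{lemma}
\begin{proof}
Set $v_e=0$ for $e\notin A$, which does not affect $c_A$.
Then $\mathcal Z$ is a product with one factor for each component of $A$.
No monomial of $\log\mathcal Z$ therefore involves two components, which proves the first claim.

In \eqref{eq:cA} the exponent of $t$ is at least $r(A)$ by subadditivity of the rank.
Suppose that equality holds for a term with $s\geq2$, and put $A_1=F_1$ and $A_2=F_2\cup\cdots\cup F_s$.
By submodularity,
\[
 r(A)\geq r(A_1)+r(A_2)\geq r(A)+r(A_1\cap A_2).
\]
As there are no loops, $A_1$ and $A_2$ are disjoint, and they show that $A$ is not connected.
So for connected $A$ only the term $s=1$ has order $r(A)$.
\end{proof}

\subsection{The rank of a connected set}

The next lemma is well known in rigidity theory (see \cite[Section 3]{JJ}).
We include the proof for general counts.

\begin{lemma}\label{lem:rank}
If $A$ is connected and $|A|\geq2$, then $r(A)=a|V(A)|-b$.
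\end{lemma}
\begin{proof}
Let $I$ be a basis of $A$.
Every $X\subseteq V$ with $|X|\geq h$ satisfies $|I[X]|\leq a|X|-b$, and we call $X$ \emph{tight} if equality holds.
If $X$ and $Y$ are tight and $|X\cap Y|\geq h$, then
\[
 |I[X\cup Y]|\geq|I[X]|+|I[Y]|-|I[X\cap Y]|\geq a|X\cup Y|-b,
\]
so $X\cup Y$ is tight.

For $e\in A\setminus I$ let $K_e$ be the circuit contained in $I\cup\{e\}$.
It is a minimal non-sparse set, so $|K_e|>a|V(K_e)|-b$.
All its edges except $e$ belong to $I$, hence $V(K_e)$ is tight.

Consider the equivalence relation on $A$ generated by belonging to a common $K_e$.
Let $A_1$ be one class and $A_2=A\setminus A_1$.
Then $I\cap A_i$ spans $A_i$ for $i=1,2$, so $r(A_1)+r(A_2)=|I|=r(A)$.
Connectivity forces $A_2=\emptyset$.
Since $|A|\geq2$, the circuits $K_e$ thus cover $A$, and they can be ordered so that each one after the first shares an edge with an earlier one.
A shared edge provides $h$ shared vertices.
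Taking unions successively shows that $V(A)$ is tight, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $X\subseteq V$ let $Z_X$ be the rank polynomial of $(X,E[X])$.
Let $\lambda_X$ be the sum of the $c_A$ with $V(A)=X$, evaluated at $v_e=v$.
Sorting the terms of the logarithm by the vertices they cover, and then applying inclusion--exclusion, we find
\begin{equation}\label{eq:mobius}
 \log Z_X=\sum_{Y\subseteq X}\lambda_Y,\qquad \lambda_X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\log Z_Y .
\end{equation}
If $|X|>h$, then any $A$ with $V(A)=X$ has at least two edges.
Lemmas~\ref{lem:log} and~\ref{lem:rank} then give the degree bound
\begin{equation}\label{eq:bound}
 \lambda_X=t^{a|X|-b}\sum_{A\text{ connected},\ V(A)=X}v^{|A|}+O\big(t^{a|X|-b+1}\big).
\end{equation}

In the complete hypergraph $\lambda_X=\lambda_{|X|}$ depends only on $|X|$.
Exponentiating the second identity in \eqref{eq:mobius} yields
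\[
 \prod_{j=h}^nZ_j^{(-1)^{n-j}\binom nj}=1+C_n(v)\,t^{\rho_n}+O(t^{\rho_n+1}).
\]
Every $Z_j$ equals $1$ at $t=0$, so this is equivalent to \eqref{eq:string}.
Equation \eqref{eq:dilaton} follows from the definition \eqref{eq:Z}, and $Z_n$ has degree at most $\rho_n$ because no sparse set has more than $\rho_n$ edges.
The last statement of the theorem follows from $\log Z_n=\sum_{j\geq h}\binom nj\lambda_j$ and \eqref{eq:bound}.

Given $Z_h,\ldots,Z_{n-1}$, equation \eqref{eq:string} determines $Z_n$ modulo $t^{\rho_n}$.
Then \eqref{eq:dilaton} determines the top coefficient, after which \eqref{eq:string} gives $C_n$.
We carry this out with logarithms truncated after $t^{\rho_n}$.
Put $N=\binom nh$.
For $j\leq n$ the polynomial $Z_j$ has degree at most $N$ in $v$, and its coefficients sum to at most $2^N$.
Hence $m\,[t^m]\log Z_j$ is an integer polynomial of degree at most $mN$, with coefficients of $O(mN)$ bits.
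The computation thus takes polynomially many operations on numbers of polynomial length.
\qed

\section{Generating functions for rigid graphs}\label{sec:rigid}

Here $(h,a,b)=(2,2,3)$, and a graph without isolated vertices is called \emph{M-connected} if its edge set is connected.
By Lemma~\ref{lem:rank} such a graph is rigid, and so it is $2$-connected unless it is a single edge.
We use the theorem of Jackson and Jord\'an \cite{JJ}, which builds on work of Hendrickson and Connelly, in the following form: \emph{a graph with at least four vertices is globally rigid if and only if it is $3$-connected and M-connected}.
It is usually stated with redundant rigidity, which for $3$-connected graphs is equivalent to M-connectivity \cite[Section 3]{JJ}.

\subsection{Gluing along two vertices}

The following fact also appears in \cite[Section 3]{JJ}, and has a short proof.

\begin{lemma}\label{lem:glue}
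Let $G_1$ and $G_2$ share exactly two vertices $u,w$ and the edge $e=uw$, and let each have at least one further edge and no isolated vertex.
Then the following are equivalent: both $G_1$ and $G_2$ are M-connected; $G_1\cup G_2$ is M-connected; the edge set of $(G_1\cup G_2)-e$ is connected.
\end{lemma}
\begin{proof}
The matroid is represented by the rows of the rigidity matrix of a generic realization.
A vector in the row spaces of both $G_1$ and $G_2$ is supported on the four coordinates of $u$ and $w$, and is orthogonal to the three infinitesimal isometries.
It is therefore a multiple of the row of $e$.
So the matroid of $G_1\cup G_2$ is the parallel connection of those of $G_1$ and $G_2$ \cite[Section 7.1]{Oxley}.
Its circuits are the circuits of $G_1$, those of $G_2$, and the sets $(K_1\cup K_2)\setminus\{e\}$ where $K_i$ is a circuit of $G_i$ through $e$.

Let $f_1$ and $f_2$ be edges of $G_1-e$ and $G_2-e$.
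They lie on a common circuit precisely when each $f_i$ lies on a circuit of $G_i$ through $e$, and in that case the common circuit avoids $e$.
Each of the three conditions is equivalent to this holding for all $f_1,f_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Part (ii) is the characterization of rigidity by rank.

For (i), observe that in each $Z_j$ the coefficient of $t^m$ is divisible by $v^m$.
Series with this property form a ring, on which the map $\sum_{m,l}c_{m,l}t^mv^l\mapsto\sum_mc_{m,m}y^m$ is a homomorphism.
It sends $Z_j$ to $L_j$.
It sends $C_n(v)t^{2n-3}$ to zero for $n\geq3$, since a connected set with at least two edges is dependent.
Thus \eqref{eq:string} says that $L_n$ agrees with \eqref{eq:laman} up to and including order $y^{2n-3}$.
As $L_n$ has degree at most $2n-3$, this proves (i).

For (iii) we use the decomposition of networks due to Trakhtenbrot, as applied by Walsh \cite{Walsh}.
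A \emph{network} is a graph with two ordered poles and labeled inner vertices, whose \emph{completion}, obtained by adding the edge between the poles if it is absent, is $2$-connected or a single edge.
A network with non-adjacent poles is, in a unique way, the parallel composition of a possibly empty set of pieces of two kinds.
A piece of the first kind is a series composition of at least two nonempty networks.
A piece of the second kind arises from a $3$-connected graph, its \emph{core}, by deleting one edge, taking the ends of that edge as poles, and replacing all other edges by nonempty networks.
The core and these networks are uniquely determined.

Call a network \emph{good} if its completion is M-connected.
By Lemma~\ref{lem:glue}, a parallel composition is good if and only if all its pieces are good.
By the same lemma, a piece of the second kind is good if and only if its core is M-connected and the substituted networks are good.
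A piece of the first kind is never good.
Indeed, splitting off its constituent networks from the completion leaves a cycle, which is sparse and hence not M-connected.

Let $x$ mark inner vertices and $v$ edges.
Good networks with non-adjacent poles, the empty one included, correspond to M-connected graphs with a marked oriented edge.
Their exponential generating function is $U$.
Nonempty good networks are then counted by $D=(1+v)U-1$, and good pieces by $2x^{-2}(\partial_v\Gamma)(x,D)$.
The exponential formula gives \eqref{eq:global}.

Finally, $D=v+O(x)$.
The coefficient of $x^{n-2}$ on the left of \eqref{eq:global} is therefore $2\Gamma_n'(v)/n!$ plus terms involving only $\Gamma_j$ with $j<n$.
This determines $\Gamma_n$ recursively.
Each step is a substitution of truncated series whose degrees and coefficient lengths are polynomial in $n$, so the time bound follows from Theorem~\ref{thm:main}.
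\qed

\section{Symmetries and unlabeled enumeration}\label{sec:unlabeled}

An invariant edge set may have several components that are permuted by $\sigma$, and these do contribute to $\log Z_\sigma$.
We show that the M\"obius sum \eqref{eq:Lambda} cancels them.

\subsection{Expansion of the plethystic logarithm}

Let $E$ be the edge set of the complete hypergraph on $[n]$.
For a nonzero vector $\beta\in\mathbb Z_{\geq0}^E$, let $\ell(\sigma,\beta)\in\mathbb Q[t]$ be the coefficient of $\prod_ev_e^{\beta_e}$ in
\[
 \log\sum_{F=\sigma F}t^{r(F)}\bv^F .
\]
It vanishes unless $\sigma\beta=\beta$.
For nonzero $\alpha$ with $\sigma\alpha=\alpha$ define
\begin{equation}\label{eq:calpha}
 c(\sigma,\alpha)=\sum_{d\geq1}\frac{\mu(d)}{d}\sum_{\substack{\sigma^d\beta=\beta\\ \beta+\sigma\beta+\cdots+\sigma^{d-1}\beta=\alpha}}\ell(\sigma^d,\beta)\big|_{t\to t^d}.
\end{equation}
Write $|\alpha|$ for the sum of the entries of $\alpha$.
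The sum \eqref{eq:calpha} is finite because $d|\beta|=|\alpha|$, and it depends only on the restrictions of the matroid and of $\sigma$ to the support of $\alpha$.
For every union $X$ of cycles of $\sigma$, the definition \eqref{eq:Lambda} becomes
\begin{equation}\label{eq:LambdaX}
 \Lambda_{\sigma|_X}=\sum_{\substack{\sigma\alpha=\alpha\neq0\\ V(\supp\alpha)\subseteq X}}c(\sigma,\alpha)\,v^{|\alpha|}.
\end{equation}

\begin{lemma}\label{lem:pleth}
Let $A=\supp\alpha$.
Then $c(\sigma,\alpha)=O(t^{r(A)})$, and $c(\sigma,\alpha)=0$ if $A$ is not connected.
\end{lemma}
\begin{proof}
As in \eqref{eq:cA}, subadditivity gives $\ell(\sigma^d,\beta)=O(t^{r(\supp\beta)})$.
In \eqref{eq:calpha} the set $A$ is the union of $d$ images of $\supp\beta$, so $d\,r(\supp\beta)\geq r(A)$.
This proves the first claim.

Suppose that $A$ has $s\geq2$ components, and set $v_e=0$ outside $A$.
The sum over $\sigma^d$-invariant sets factors over the orbits of $\sigma^d$ on the components.
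Hence $\ell(\sigma^d,\beta)=0$ unless $\beta$ is supported on a single such orbit.
If $\sigma$ is not transitive on the components, no such $\beta$ occurs in \eqref{eq:calpha}, and we are done.

Otherwise fix a component $A_1$ and put $\tau=\sigma^s$.
For given $d$ let $g=\gcd(d,s)$ and $q=d/g$.
Then $\sigma^d$ has $g$ orbits on the components, each of length $s/g$.
They are permuted transitively by $\sigma$, so they contribute equally to \eqref{eq:calpha}.
Consider the orbit of $A_1$.
A $\sigma^d$-invariant edge set within this orbit is determined by its part in $A_1$, which is an arbitrary $\tau^q$-invariant set, and its rank is $s/g$ times the rank of that part.
Writing $\beta_1$ for the restriction of $\beta$ to $A_1$, we get
\[
 \ell(\sigma^d,\beta)=\ell(\tau^q,\beta_1)\big|_{t\to t^{s/g}},\qquad \sum_{i=0}^{d-1}\sigma^i\beta=\sum_{i=0}^{qs-1}\sigma^i\beta_1 .
\]
The last vector is $\sigma$-invariant, so it equals $\alpha$ if and only if $\sum_{i=0}^{q-1}\tau^i\beta_1=\alpha|_{A_1}$.
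Let $P_q$ be the sum of $\ell(\tau^q,\beta_1)|_{t\to t^{qs}}$ over the $\tau^q$-invariant $\beta_1$ satisfying this condition.
Then
\[
 c(\sigma,\alpha)=\sum_{d\geq1}\frac{\mu(d)}{d}\,g\,P_q=\sum_{d\geq1}\mu(d)\,\frac{P_q}{q},\qquad q=\frac{d}{\gcd(d,s)} .
\]
Choose a prime $p$ dividing $s$.
The squarefree integers come in pairs $\{d,pd\}$ with $p\nmid d$.
The two members of a pair have the same $q$ and opposite values of $\mu$, so the sum vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unlabeled}}

In \eqref{eq:LambdaX} the set $V(\supp\alpha)$ is a union of cycles of $\sigma$.
By inclusion--exclusion over the cycles, the alternating sum in \eqref{eq:equivariant} equals the sum of $c(\sigma,\alpha)v^{|\alpha|}$ over those $\alpha$ whose support covers $[n]$.
Such a support has at least two edges, since $n>h$.
Lemmas~\ref{lem:pleth} and~\ref{lem:rank} show that each term is $O(t^{\rho_n})$.
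The second equation in \eqref{eq:equivariant} holds because an invariant set is a union of orbits.

The polynomial $Z_\sigma$ depends only on the cycle type of $\sigma$, and equals $1$ or $1+tv$ when $n\leq h$.
Suppose it is known for all cycle types of size less than $n$.
Then \eqref{eq:Lambda} gives the corresponding series $\Lambda$ to any order, and \eqref{eq:equivariant} gives $\Lambda_\sigma$ modulo $t^{\rho_n}$ for all cycle types of size $n$.
M\"obius inversion of \eqref{eq:Lambda} reads
\[
 \log Z_\sigma(t,v)=\sum_{d\geq1}\frac1d\,\Lambda_{\sigma^d}(t^d,v^d),
\]
so we obtain $Z_\sigma$ modulo $t^{\rho_n}$.
Its degree is at most $\rho_n$, and the value at $t=1$ gives the last coefficient.

There are $e^{O(\sqrt n)}$ cycle types of size at most $n$.
The sum over $X$ can be grouped by the cycle type of $\sigma|_X$, with products of binomial coefficients as multiplicities.
All truncated series have polynomial size, as in Section~\ref{sec:main}, so the total time is $e^{O(\sqrt n)}$.
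By Burnside's lemma, the number of unlabeled hypergraphs of rank $i$ with $m$ edges is the coefficient of $t^iv^m$ in $\frac1{n!}\sum_\sigma Z_\sigma$, which is again a sum over cycle types.
Rigid graphs correspond to $i=2n-3$, and Laman graphs to $i=m=2n-3$.
\qed

\section{Discriminantal arrangements and count matroids}\label{sec:disc}

\subsection{Relation between the matroids}

We need the following part of the theorem of Athanasiadis \cite{Ath}.
\emph{For very generic vectors $\nu_i$ and every intersection $W$ of hyperplanes of $\mathcal B(n,k)$, there are sets $S_1,\ldots,S_m\subseteq[n]$, each of size at least $k+1$, such that $W$ has codimension $\sum_i(|S_i|-k)$, and $W\subseteq D_S$ if and only if $S\subseteq S_i$ for some $i$.}

It follows that the matroid of $\mathcal B(n,k)$ is the count matroid of the complete hypergraph with $(h,a,b)=(k+1,1,k)$.
Indeed, the normal vector of $D_S$ is the linear relation among the $\nu_i$ with $i\in S$.
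The relations supported on a set $X$ with $|X|>k$ form a space of dimension $|X|-k$, so an independent family of hyperplanes is sparse.
Conversely, let $F$ be sparse and put $W=\bigcap_{S\in F}D_S$.
Then
\[
 |F|\leq\sum_i|F[S_i]|\leq\sum_i(|S_i|-k)=\operatorname{codim}W,
\]
so $F$ is independent.

\subsection{Proof of Theorem~\ref{thm:disc}}

By the theorems of Whitney and of Orlik and Solomon, the Poincar\'e polynomial of a central arrangement with rank function $r$ is $\sum_F(-1)^{|F|}(-z)^{r(F)}$.
By Zaslavsky's theorem its value at $z=1$ is the number of chambers (see \cite{OT} for all three results).
Hence
\[
 \pi_{n,k}(z)=Z_n(-z,-1),\qquad \rho_n=n-k .
\]
Equation \eqref{eq:dilaton} gives $\pi_{n,k}(-1)=0$.
So $\pi_{n,k}(z)/(1+z)$ is a polynomial of degree at most $n-k-1$.
By \eqref{eq:string} it agrees with \eqref{eq:disc} modulo $z^{n-k}$, which proves the recursion.

The arrangement has at most $2^n$ hyperplanes and rank at most $n$, so its Betti numbers are at most $2^{n^2}$.
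The first $n$ coefficients of each $\log\pi_{j,k}$ are therefore rational numbers of length polynomial in $n$.
The recursion can be evaluated on these logarithms in polynomial time, whatever the value of $k$.
\qed

\appendix
\section{Proof of Proposition~\ref{prop:host}}

We compute the series $\lambda_X$ of \eqref{eq:mobius} modulo $t^{an+1}$, in order of increasing $|X|$.
For $|X|\leq h$ they are $\log(1+tv)$ if $X$ is an edge and $0$ otherwise.
Suppose they are known for $|X|<j$, where $j>h$.
The sums
\[
 \Sigma_X=\sum_{Y\subseteq X,\ |Y|<j}\lambda_Y
\]
can be found for all $X\subseteq V$ simultaneously with $n2^n$ additions, by summing over one vertex at a time (Yates' algorithm, see \cite{BHKK}).
For $|X|=j$, equations \eqref{eq:mobius} and \eqref{eq:bound} give $Z_X=\exp\Sigma_X$ modulo $t^{aj-b}$.
The polynomial $Z_X$ has degree at most $aj-b$ in $t$, and its last coefficient follows from $Z_X(1,v)=(1+v)^{|E[X]|}$.
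Then $\lambda_X=\log Z_X-\Sigma_X$.
After at most $n$ rounds we obtain $Z_V$.
Each operation on a truncated series takes time polynomial in $n$, as in Section~\ref{sec:main}.
\qed

\end{document}
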